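\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{{\bf Remark}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbf{P}}

\begin{document}
\title{Sumsets with pairwise coprime elements\\ and a problem of Straus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Straus asked how dense the sumset $\A+\B$ of two infinite sets can be if its
elements are pairwise coprime (Erd\H{o}s problem 432).

1) We show unconditionally that the largest possible upper growth exponent is
$1$. Given any function $\psi(x)\to\infty$, there is such a sumset with at least
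$x/(\log x)^{\psi(x)}$ elements up to $x$ for arbitrarily large $x$, and with at
least $x^{1/\psi(x)}$ elements up to $x$ for all large $x$.

2) In the first bound $\psi$ cannot be replaced by a constant, except possibly
at scales where both summands have $x^{1/2}(\log x)^{O(1)}$ elements.

The construction combines the Maynard--Tao sieve with a random two-colouring of
the primes. The upper bound uses the large and the larger sieve.
\end{abstract}

\section{Introduction}

\subsection{Aims}

Ostmann conjectured that no set differing from the primes in finitely many
elements is a sumset $\A+\B$ with $|\A|,|\B|\ge2$. For work on this problem see
\cite{Elsholtz,ElsholtzHarper,GreenHarper}; a proof has been announced in
\cite{OpenAI}. The sieve arguments in this area rest on the fact that a prime
divides at most one element of $\A+\B$. Straus asked what this property allows
by itself:
\begin{quote}
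If $\A$ and $\B$ are infinite sets of positive integers and the elements of
$\A+\B$ are pairwise coprime, how dense can $\A+\B$ be?
\end{quote}
The question is recorded by Erd\H{o}s and Graham \cite{ErdosGraham} and is
problem 432 in \cite{Bloom}.

Clearly such a sumset has at most $\pi(x)$ elements up to $x$. We prove, without
any hypothesis, that it can have $x^{1-o(1)}$ elements for arbitrarily large
$x$. We also determine exactly how small the loss $x^{o(1)}$ can be, apart from
one case, which is a finite form of Ostmann's problem.

\subsection{Notation}

For $\A\subset\N=\{1,2,\dots\}$ let $\A(x)=|\A\cap[1,x]|$. The letters $p,q$
denote primes, and $p_j$ is the $j$-th prime. An integer is \emph{$z$-rough} if
all its prime factors exceed $z$. A set of integers is \emph{admissible} if it
misses a residue class modulo every prime. A power of $2$ is called
\emph{dyadic}.

We call $(\A,\B)$ a \emph{coprime pair} if $\A,\B\subset\N$ and no prime divides
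$a+b$ for two different $(a,b)\in\A\times\B$. The sums $a+b$ are then distinct
and pairwise coprime.

\subsection{Old and new tools on prime tuples}

Building on the sieve of Maynard \cite{Maynard}, Tao and Ziegler
\cite{TaoZiegler} proved that every infinite admissible set has an infinite
subset, each finite part of which has infinitely many translates inside the
primes. We need many such translates, and we also need to control two shifts that
are named in advance. The following refinement provides both.

\begin{theorem}\label{thm:rich}
Let $0\le h_1<h_2<\cdots$ be integers forming an admissible set. There is an
infinite set $J\subset\N$ with the following property. For every finite
$I\subset J$ there are $\varepsilon,C>0$ and infinitely many dyadic $x$ such that
at least $x/(\log x)^C$ integers $n\in[x,2x]$ satisfy
\[
 n+h_j \text{ is prime for all } j\in I,\qquad
 (n+h_1)(n+h_2)\text{ is $x^{\varepsilon}$-rough}.
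\]
\end{theorem}

The proof follows the scheme of \cite{TaoZiegler}, which uses the second moment
argument of Banks, Freiberg and Maynard \cite{BFM} and the intersectivity
argument of Bergelson \cite{Bergelson}. The passage from sieve weights to a count
of almost prime translates is an idea of Pintz \cite{Pintz}.

\subsection{Main results: the density of pairwise coprime sumsets}

We begin with the closest earlier work. Granville \cite{Granville} deduced from
the prime tuples conjecture that the primes contain the sumset of two infinite
sets. Unconditionally, Tao and Ziegler \cite{TaoZiegler} found increasing
sequences $(a_i)$ and $(b_j)$ with $a_i+b_j$ prime whenever $i<j$. Their theorem
gives neither a density nor any control of the sums with $i\ge j$. We know of no
published lower bound $x^{c}$, $c>0$, in the problem of Straus.\footnote{We
recall, but have not been able to verify, informal notes connected with
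\cite{Bloom} that give unconditional examples of size $x^{o(1)}$ and derive a
bound of the shape \eqref{eq:often} from the Hardy--Littlewood conjecture. No
credit is claimed here for such statements.}

\begin{theorem}[Dense pairwise coprime sumsets]\label{thm:main}
Let $\psi$ be a positive function with $\psi(x)\to\infty$ as $x\to\infty$. There
is a coprime pair $(\A,\B)$ of infinite sets, with $\B(x)\ll\log x$, such that
\begin{equation}\label{eq:often}
 (\A+\B)(x)\ge\frac{x}{(\log x)^{\psi(x)}}
 \qquad\text{for arbitrarily large }x,
\end{equation}
and
\begin{equation}\label{eq:always}
 (\A+\B)(x)\ge x^{1/\psi(x)}\qquad\text{for all sufficiently large }x.
\end{equation}
\end{theorem}

Taking $\psi(x)=\log\log x$ for large $x$ answers the question in terms of the
upper growth exponent.

\begin{corollary}[The exponent in the problem of Straus]
Among infinite sets $\A,\B\subset\N$ for which the elements of $\A+\B$ are
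pairwise coprime, the maximum of
\[
 \limsup_{x\to\infty}\frac{\log\,(\A+\B)(x)}{\log x}
\]
exists and equals $1$.
\end{corollary}

The next result explains the shape of \eqref{eq:often}. Here a sum may have
several representations.

\begin{theorem}[Upper bound]\label{thm:upper}
Let $\A,\B\subset\N$ be infinite, suppose that distinct elements of $\A+\B$ are
coprime, and let $k\in\N$. If $x$ is sufficiently large and
$(\A+\B)(x)>x/(\log x)^k$, then
\begin{equation}\label{eq:balanced}
 \frac{x^{1/2}}{(\log x)^{k+4}}\ll \A(x),\,\B(x)\ll x^{1/2}(\log x)^4 .
\end{equation}
\end{theorem}

Applying this for every $k$ gives a converse of \eqref{eq:often}.

\begin{corollary}[Sharpness for unbalanced summands]\label{cor:sharp}
Let $\A,\B$ be as in Theorem \ref{thm:upper}, and suppose that
$\min(\A(x),\B(x))\le x^{1/2-\delta}$ for some $\delta>0$ and all large $x$. Then
there is a function $\psi(x)\to\infty$ such that
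$(\A+\B)(x)\le x/(\log x)^{\psi(x)}$ for all large $x$.
\end{corollary}

\begin{remark}
Two finer questions are not settled here.

First, we do not exclude the case \eqref{eq:balanced}. Doing so would reprove
Ostmann's conjecture. The inverse sieve conjectures of \cite{GreenHarper} suggest
that this case never occurs.

Secondly, we do not know whether \eqref{eq:always} can be improved to $x^c$ with
a fixed $c>0$. This would give $\max(\A(x),\B(x))\ge x^{c/2}$. For each $\ell$
and \emph{every} large $x$, one of two fixed $\ell$-tuples would then have a
translate in $[x^{c/3},2x]$ with $x^{c/3}$-rough entries. We know of no result of
this kind with $c$ independent of $\ell$.
\end{remark}

\subsection{Sieve lemmas and the colouring of the primes}

We use the following case of the fundamental lemma. It is uniform in the tuple,
since the sieve only uses that at most $\min(k+2,p-1)$ classes are removed modulo
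$p$.

\begin{lemma}[See \cite{HR}, Theorem 2.5]\label{lem:fund}
For every $k\in\N$ there are $\eta_k>0$ and $x_1(k)$ such that, for every
admissible set $\mathcal H$ of $k+2$ integers and every $x\ge x_1(k)$, the
product $\prod_{h\in\mathcal H}(n+h)$ is $x^{\eta_k}$-rough for at least
$x/(\log x)^{k+3}$ integers $n\in[x,2x]$.
\end{lemma}

Decreasing $\eta_k$ only weakens the statement. We may therefore assume that
$\eta_k\in\{\frac12,\frac13,\dots\}$ and $\eta_1\ge\eta_2\ge\cdots$. For the
upper bound we need the larger sieve.

\begin{lemma}[Gallagher \cite{Gallagher}]\label{lem:gallagher}
Suppose that a set of $\beta\ge1$ integers in $[1,x]$ occupies $\nu(p)$ classes
modulo $p$. Then, for every finite set $\mathcal P$ of primes,
\[
 \sum_{p\in\mathcal P}\frac{\log p}{\nu(p)}
 \le\log x+\frac1\beta\sum_{p\in\mathcal P}\log p .
\]
\end{lemma}

Let us describe the construction. Theorem \ref{thm:rich} makes $a+b$ prime when
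$a$ is much larger than $b$. When $b$ is much larger than $a$, we want $a+b$ to
have no small prime factor. For each $p$ we therefore reserve a class $c(p)$ that
contains all large elements of $\B$, and we keep $\A$ out of $-c(p)$. The classes
must be fixed before Theorem \ref{thm:rich} is applied, and so before we know
which translates it will supply. A constant $c(p)=h$ is useless, because $a+h$
has a prime factor.

Two values are enough. We choose $c(p)\in\{0,2\}$ at random. If $a(a+2)$ has a
bounded number of prime factors, then $a$ avoids all the classes $-c(p)$ with
probability bounded away from zero. This is why Theorem \ref{thm:rich} controls
two prescribed shifts.

\section{Proofs of the lower bounds}

\subsection{Proof of Theorem \ref{thm:rich}}

\begin{proposition}\label{prop:measure}
There are positive numbers $\gamma_1,\gamma_2,\dots$ with $\sum_j\gamma_j=\infty$
and an absolute constant $D$ with the following property. Let $K\ge3$ and let
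$0\le h_1<\dots<h_K$ be admissible. Then there are probability measures
$\Prob_x$ on the integers $n\in[x,2x]$ such that:
\begin{enumerate}
\item[(i)] for large $x$ and all $i\le K$ we have
$\Prob_x(n+h_i\text{ is prime})\ge\gamma_i/4$;
\item[(ii)] for large $x$ and all $i<j\le K$ we have
$\Prob_x(n+h_i\text{ and }n+h_j\text{ are prime})\le D\gamma_i\gamma_j$;
\item[(iii)] for every $\delta>0$ there is $\varepsilon>0$ such that, for large
$x$, every set $\mathcal E$ with $\Prob_x(\mathcal E)\ge\delta$ contains at least
$x/(\log x)^{K+1}$ integers $n\in[x,2x]$ for which all $n+h_j$ are
$x^\varepsilon$-rough.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:rich}]
For $K\ge3$ apply Proposition \ref{prop:measure} to $h_1,\dots,h_K$, and consider
the random set
\[
 S=\{j\le K: n+h_j\text{ is prime}\}.
\]
It takes finitely many values, so its law converges to some $\mathbf Q_K$ along a
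sequence of dyadic $x\to\infty$. Regard $\mathbf Q_K$ as a measure on the compact
space $\{0,1\}^{\N}$ of subsets of $\N$, and let $\mathbf Q$ be the weak limit of
a subsequence of $(\mathbf Q_K)$. For finite $I$ the event $I\subset S$ is open
and closed, so its probability passes to the limit. In particular
\[
 \mathbf Q(i\in S)\ge\gamma_i/4,\qquad
 \mathbf Q(i,j\in S)\le D\gamma_i\gamma_j\quad(i\ne j).
\]
Let $e_M$ be the mean of $Y_M=|S\cap[1,M]|$ under $\mathbf Q$. Then
$e_M\ge\frac14\sum_{j\le M}\gamma_j\to\infty$, and the mean of $Y_M^2$ is at most
$e_M+16De_M^2$. Once $e_M\ge1$, the Paley--Zygmund inequality gives
\[
 \mathbf Q(Y_M\ge e_M/2)\ge\frac1{4(1+16D)}.
\]
Hence $S$ is infinite with positive probability.

There are countably many finite sets $I$. The union of those events $I\subset S$
that have probability zero is therefore a null set. Choose an infinite set $J$
outside this union. Then $\mathbf Q(I\subset S)>0$ for every finite
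$I\subset J$.

Fix such an $I$. We have $\mathbf Q_K(I\subset S)>0$ for some $K$. For this $K$
there are $\delta>0$ and infinitely many dyadic $x$ with
$\Prob_x(I\subset S)\ge\delta$. Part (iii) now gives the theorem, with $C=K+1$.
\end{proof}

The proof of Proposition \ref{prop:measure} rests on two lemmata. The first
quotes the asymptotics of the Maynard--Tao sieve. For a smooth, compactly
supported real function $f$ on $[0,\infty)$ let $s(f)$ be the supremum of its
support, and put
\[
 \lambda_f(n)=\sum_{d\mid n}\mu(d)\int_{\log d/\log x}^{\infty}f(t)\,dt .
\]
Fix an admissible tuple $h_1<\dots<h_K$. Let $W=\prod_{p\le\log\log\log x}p$,
choose $r$ such that all $r+h_j$ are coprime to $W$, and write $\sum'$ for a sum
over $n\in[x,2x]$ with $n\equiv r\pmod W$. Put
\[
 Z=\frac xW\Big(\frac{\varphi(W)}{W}\log x\Big)^{-K}.
\]
Let $\vartheta(n)=\log n$ for prime $n$, and $\vartheta(n)=0$ otherwise. Norms
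and inner products are those of $L^2$.

\begin{lemma}[Polymath \cite{Polymath}, Theorems 3.6(i), 3.5(i) and Proposition
4.2]\label{lem:polymath}
Let $f_j,g_j$ be fixed functions as above, and let $x\to\infty$.
\begin{enumerate}
\item[(a)] If $\sum_j(s(f_j)+s(g_j))<1$, then
\[
 {\sum}'\prod_{j}\lambda_{f_j}(n+h_j)\lambda_{g_j}(n+h_j)
 =\Big(\prod_j\langle f_j,g_j\rangle+o(1)\Big)Z .
\]
\item[(b)] If $\sum_{j\ne i}(s(f_j)+s(g_j))<\frac12$, then
\[
 {\sum}'\vartheta(n+h_i)\prod_{j\ne i}\lambda_{f_j}(n+h_j)\lambda_{g_j}(n+h_j)
 =\Big(\prod_{j\ne i}\langle f_j,g_j\rangle+o(1)\Big)Z\log x .
\]
\item[(c)] For fixed $\varepsilon>0$ and large $x$, those $n$ for which some
$n+h_j$ is not $x^\varepsilon$-rough contribute $O(\varepsilon Z)$ to
$\sum'\prod_j\lambda_{f_j}(n+h_j)^2$. The implied constant does not depend on
$\varepsilon$.
\end{enumerate}
\end{lemma}

The function called $F$ in \cite{Polymath} is $t\mapsto\int_t^\infty f$. Part (b)
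is unconditional, by the Bombieri--Vinogradov theorem.

The second lemma chooses the sieve function. Call a function on $[0,\infty)^K$
\emph{allowed} if it is a finite sum
\begin{equation}\label{eq:allowed}
 f(t_1,\dots,t_K)=\sum_m\prod_{j=1}^Kf_{m,j}(t_j),\qquad
 \sum_{j=1}^Ks(f_{m,j})\le\frac15\ \text{ for each }m,
\end{equation}
with smooth, compactly supported $f_{m,j}$. Write
$f^{[i]}=\int_0^\infty f\,dt_i$ and
$f^{[i,j]}=\int_0^\infty\!\int_0^\infty f\,dt_i\,dt_j$.

\begin{lemma}\label{lem:function}
There are $\gamma_j>0$ with $\sum_j\gamma_j=\infty$ such that for every $K\ge3$
some allowed $f\neq0$ satisfies
\[
 \|f^{[i]}\|^2\ge\tfrac13\gamma_i\|f\|^2,\qquad
 \|f^{[i,j]}\|^2\le3\gamma_i\gamma_j\|f\|^2\qquad(i,j\le K,\ i\ne j).
\]
\end{lemma}

\begin{proof}
Put
\[
 \sigma_j=\frac1{100(j+2)\log^3(j+2)},\qquad v_j=\frac{j+2}{j+1}\,\sigma_j .
\]
Let $g_j(t)=\sqrt{v_j}/t$ on $[\sigma_j,(j+2)\sigma_j]$ and $g_j(t)=0$ elsewhere.
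Then $\|g_j\|=1$, and $g_j$ is supported in $[0,\frac1{100}]$. The numbers
\[
 \gamma_j:=\Big(\int g_j\Big)^2=v_j\log^2(j+2)\ge\frac1{100(j+2)\log(j+2)}
\]
have a divergent sum. On the other hand,
\[
 \sum_{j\ge1}\int t\,g_j(t)^2\,dt=\sum_{j\ge1}v_j\log(j+2)
 \le\frac3{200}\int_2^\infty\frac{du}{u\log^2u}<\frac1{40}.
\]
So if the $t_j$ are independent with densities $g_j^2$, Markov's inequality shows
that any given sum of distinct $t_j$ is at most $\frac1{20}$ with probability at
least $\frac12$.

Let $G=\prod_{j\le K}g_j(t_j)$ on the simplex $\sum t_j\le\frac1{10}$, and $G=0$
elsewhere. If $\sum_{j\ne i}t_j\le\frac1{20}$, the truncation does not affect the
integral over $t_i$. Therefore
\[
 \tfrac12\le\|G\|^2\le1,\qquad \|G^{[i]}\|^2\ge\tfrac12\gamma_i,\qquad
 \|G^{[i,j]}\|^2\le\gamma_i\gamma_j .
\]
Cover the simplex by those cubes of the grid of mesh $1/(10K)$ in $[0,\infty)^K$
that meet it. On each of them $\sum t_j\le\frac15$. Finite sums of products of
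smooth functions supported in the sides of a cube are dense in $L^2$ of that
cube. Hence $G$ is an $L^2$ limit of allowed functions. The maps
$f\mapsto f^{[i]}$ and $f\mapsto f^{[i,j]}$ are continuous on $L^2([0,1]^K)$, so
any sufficiently close approximation has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:measure}]
Take $f$ from Lemma \ref{lem:function}, written as in \eqref{eq:allowed}, and put
\[
 w(n)=\Big(\sum_m\prod_{j}\lambda_{f_{m,j}}(n+h_j)\Big)^2 .
\]
Lemma \ref{lem:polymath}(a) gives $\sum'w(n)=(\|f\|^2+o(1))Z$. Let $\Prob_x$ be
proportional to $w$ on the range of $\sum'$, and zero elsewhere.

If $n+h_i$ is prime, then $\lambda_{f_{m,i}}(n+h_i)=\int f_{m,i}$ and
$\vartheta(n+h_i)=(1+o(1))\log x$. As $\frac25<\frac12$, Lemma
\ref{lem:polymath}(b) yields
\[
 \Prob_x(n+h_i\text{ is prime})=\frac{\|f^{[i]}\|^2}{\|f\|^2}+o(1).
\]
This proves (i).

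For (ii), fix once and for all a smooth $g_0$ with $s(g_0)\le\frac1{10}$ and
$\int g_0=1$. Define $\tilde w\ge0$ like $w$, but with $f_{m,i}$ replaced by
$(\int f_{m,i})g_0$ and $f_{m,j}$ by $(\int f_{m,j})g_0$. Then
$\tilde w(n)=w(n)$ whenever $n+h_i$ and $n+h_j$ are both prime. The weight
$\tilde w$ belongs to the function $f^{[i,j]}g_0(t_i)g_0(t_j)$. Since
$2(\frac15+\frac2{10})<1$, Lemma \ref{lem:polymath}(a) gives
\[
 {\sum}'\tilde w(n)=\big(\|g_0\|^4\|f^{[i,j]}\|^2+o(1)\big)Z .
\]
Thus (ii) holds with $D=4\|g_0\|^4$.

By the Cauchy--Schwarz inequality,
$w(n)\ll\sum_m\prod_j\lambda_{f_{m,j}}(n+h_j)^2$. Lemma \ref{lem:polymath}(c)
therefore provides $\varepsilon>0$ such that, for large $x$, all $n+h_j$ are
$x^\varepsilon$-rough with probability at least $1-\delta/2$. For such $n$ each
$n+h_j$ has at most $2/\varepsilon$ prime factors, so $w(n)$ is bounded
independently of $x$. Hence $\mathcal E$ contains $\gg Z$ such integers. As
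$W\le(\log\log x)^{O(1)}$, this proves (iii).
\end{proof}

\subsection{Colouring the primes}

A \emph{colouring} is a map $c$ from the primes to $\{0,2\}$. Call $n\in\N$
\emph{safe} if $p\nmid n+c(p)$ for every prime $p$. Put $h_1=0$ and $h_2=2$. For
$j\ge3$ let $Q_j=p_1\cdots p_j$, and let $h_j$ be the integer with
\[
 Q_j<h_j\le2Q_j,\qquad h_j\equiv c(p)\pmod p\quad\text{for all }p\le p_j .
\]
The sequence $(h_j)$ is increasing, and for $j\ge3$ we have
\begin{equation}\label{eq:size}
 h_j>2^j,\qquad \log h_j\le2p_j\le2j^2 .
\end{equation}
It is also admissible. Indeed, all its terms are even. Modulo $p_i$ with $i\ge2$,
every $h_j$ with $j\ge i$ is congruent to $h_1$ or $h_2$, so at most
$\max(2,i-1)<p_i$ classes occur. Finally, the definitions give
\begin{equation}\label{eq:safe}
 n+h_j\text{ is $p_j$-rough whenever $n$ is safe and }j\ge3 .
\end{equation}

For a finite set $I$ of indices $j\ge3$ define
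\begin{align*}
 \R(I,\eta,x)&=\Big\{n\in[x,2x]: n(n+2)\prod_{j\in I}(n+h_j)
   \text{ is $x^\eta$-rough}\Big\},\\
 \R^*(I,\eta,x)&=\{n\in\R(I,\eta,x): n+h_j\text{ is prime for all }j\in I\}.
\end{align*}

\begin{lemma}\label{lem:colour}
There is a colouring with the following property. Let $k\in\N$ and
$\eta\in\{\frac12,\frac13,\dots\}$, and let $x$ be dyadic and large in terms of
$k$ and $\eta$. Let $I$ be a set of $k$ indices in $[3,x^{\eta/(8k)}]$, and let
$\T$ be $\R(I,\eta,x)$ or $\R^*(I,\eta,x)$. If $|\T|\ge x^{1-\eta/2}$, then at
least $\frac12\,8^{-1/\eta}|\T|$ elements of $\T$ are safe.
\end{lemma}

\begin{proof}
Choose the colours uniformly and independently. Fix $k,\eta$ and a large $x$, and
condition on the colours of the primes up to $x^\eta$. All relevant indices
satisfy $p_j\le j^2\le x^\eta$, so this determines the sets $\T$ in question.
There are at most $2x^{\eta/8}$ of them.

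Let $n\in\T$. Then $n$ is odd, so $n$ and $n+2$ are coprime. The number $n$ is
safe exactly when all prime factors of $n$ have colour $2$ and all prime factors
of $n+2$ have colour $0$. These primes exceed $x^\eta$, so their colours are
still random. There are at most $3/\eta$ of them, because $n(n+2)\le x^3$. Thus
$n$ is safe with probability at least $8^{-1/\eta}$.

The events for $n$ and $n'$ are independent unless $n(n+2)$ and $n'(n'+2)$ share
a prime factor. For given $n$ this happens for at most $(6/\eta)(x^{1-\eta}+1)$
values of $n'$. So the number of safe elements of $\T$ has variance
$O_\eta(|\T|x^{1-\eta})$. If $|\T|\ge x^{1-\eta/2}$, Chebyshev's inequality shows
that the assertion fails for $\T$ with probability $O_\eta(x^{-\eta/2})$.

The probability of a failure at $x$ is therefore $O_\eta(x^{-3\eta/8})$, which is
summable over dyadic $x$. By the Borel--Cantelli lemma, almost surely only
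finitely many $x$ fail. As there are countably many pairs $(k,\eta)$, almost
every colouring has the stated property.
\end{proof}

\subsection{The construction, proof of Theorem \ref{thm:main}}

Fix a colouring as in Lemma \ref{lem:colour}. Let $J$ be the set that Theorem
\ref{thm:rich} provides for the resulting sequence $(h_j)$, with the indices $1$
and $2$ removed.

In the next three lemmata $I\subset J$ has $k\ge1$ elements and
$\B_I=\{h_j:j\in I\}$. A finite set $\A'$ of safe integers is called
\emph{$I$-good} if $(\A',\B_I)$ is a coprime pair.

\begin{lemma}[Adding an element to $\B$]\label{lem:newb}
Let $\A'$ be $I$-good. Let $j\in J$ satisfy $j>\max I$ and $p_j\ge a+b$ for all
$a\in\A'$, $b\in\B_I$. Then $\A'$ is $(I\cup\{j\})$-good.
\end{lemma}

\begin{proof}
By \eqref{eq:safe} the new sums $a+h_j$ are $p_j$-rough, so they are coprime to
the old ones. A prime dividing two of them would divide a difference $a-a'$ with
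$0<|a-a'|<p_j$, which is impossible.
\end{proof}

\begin{lemma}[Adding a few elements to $\A$ at any scale]\label{lem:few}
There is a number $X_k$, depending only on $k$ and the colouring, with the
following property. Let $x$ be dyadic with $x\ge X_k$ and
$x\ge(\max I)^{8k/\eta_k}$. Then every $I$-good set $\A'\subset[1,2x]$ is
contained in an $I$-good subset of $[1,2x]$ with at least $x^{\eta_k/4}$
elements.
\end{lemma}

\begin{proof}
Write $\eta=\eta_k$. It suffices to add one element whenever
$|\A'|<x^{\eta/4}$. Apply Lemma \ref{lem:fund} to $\{0,2\}\cup\B_I$, and then
Lemma \ref{lem:colour}. They show that $\R(I,\eta,x)$ contains
$\gg_k x/(\log x)^{k+3}$ safe integers.

Let $\Delta$ be the product of all sums $a+b$ with $a\in\A'$, $b\in\B_I$, and of
all positive differences of elements of $\B_I$. It has $O_k(x^{\eta/4})$ factors,
and by \eqref{eq:size} each has logarithm $O_k(x^{\eta/4})$. So $\Delta$ has
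$O_k(x^{\eta/2})$ prime divisors.

A prime $p\le x^\eta$ divides no $n+b$ with $n\in\R(I,\eta,x)$ and $b\in\B_I$. A
larger prime divides some $n+b$ for at most $k(x^{1-\eta}+1)$ values of $n$.
Hence, for all but $O_k(x^{1-\eta/2})$ elements $n\in\R(I,\eta,x)$, every $n+b$
is coprime to $\Delta$. If $X_k$ is large, one of the remaining $n$ is safe. Its
sums $n+b$ are coprime to the old sums and to each other. So $n\notin\A'$, and
$\A'\cup\{n\}$ is $I$-good.
\end{proof}

\begin{lemma}[Adding many elements to $\A$ at some scales]\label{lem:many}
There are a constant $C(I)$ and infinitely many dyadic $x$ such that every
$I$-good set $\A'\subset[1,x]$ is contained in an $I$-good subset of $[1,2x]$
with at least $x/(\log x)^{C(I)}$ elements.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:rich} there are $\eta\in\{\frac12,\frac13,\dots\}$ and $C$
such that $|\R^*(I,\eta,x)|\ge x/(\log x)^C$ for infinitely many dyadic $x$. If
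such an $x$ is large, then by Lemma \ref{lem:colour} this set contains
$\gg_\eta x/(\log x)^C$ safe integers.

Let $b^*=\max\B_I$. Discard the safe integers $n\le x+b^*$, and of the others
keep those in a most popular class modulo $b^*$. For large $x$ at least
$x/(\log x)^{C+1}$ remain. Their sums with $\B_I$ are primes. These primes are
distinct, since the elements of $\B_I$ differ by less than $b^*$. They exceed
$x+b^*$, and hence all old sums. So all the remaining integers can be added to
$\A'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first choose indices $j_1<j_2<\cdots$ in $J$ and dyadic numbers $\xi_k$. Write
\[
 I_k=\{j_1,\dots,j_k\},\quad b_k=h_{j_k},\quad z_k=p_{j_k},\quad
 U_k=z_k^{8k/\eta_k},\quad \tau_k=\frac{\eta_k^2}{72k}.
\]
Take $j_1$ with $z_1\ge\max(X_1,64)$. Given $I_k$, let $\xi_k$ be one of the
numbers supplied by Lemma \ref{lem:many} for $I_k$, so large that
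$\xi_k\ge\max(U_k,b_k)$ and
\begin{equation}\label{eq:xi}
 \frac{\xi_k}{(\log\xi_k)^{C(I_k)}}\ge
 \frac{3\xi_k}{(\log3\xi_k)^{\psi(3\xi_k)}} .
\end{equation}
Then take $j_{k+1}$ so large that
\begin{equation}\label{eq:z}
 z_{k+1}\ge\max(8\xi_k,X_{k+1}),\qquad
 \psi(t)\ge1/\tau_{k+1}\quad\text{for all }t\ge z_{k+1}.
\end{equation}
Both choices are possible because $\psi\to\infty$. Put $\B=\{b_1,b_2,\dots\}$. By
\eqref{eq:size} we have $\B(x)\ll\log x$.

We build $\A$ in stages. Stage $k$ starts with an $I_k$-good set
$\A'\subset[1,z_k/2]$, which is empty for $k=1$. Go through the dyadic
$x\in[U_k,z_{k+1}/4]$ in increasing order. When $x$ is reached, the current set
lies in $[1,x]$. If $x=\xi_k$, enlarge it by Lemma \ref{lem:many}. Then, for
every $x$, enlarge it by Lemma \ref{lem:few}.

At the end of the stage we have an $I_k$-good subset of $[1,z_{k+1}/2]$. Since
$b_k\le z_{k+1}/2$, it is $I_{k+1}$-good by Lemma \ref{lem:newb}, and stage $k+1$
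can begin.

Let $\A$ be the union of all these sets. Any two pairs in $\A\times\B$ are
present at some finite stage, so $(\A,\B)$ is a coprime pair. By construction
\begin{equation}\label{eq:count}
 \A(2x)\ge x^{\eta_k/4}\qquad\text{for all dyadic }x\in[U_k,z_{k+1}/4].
\end{equation}
As $b_1\le\xi_k$, we also have
\[
 (\A+\B)(3\xi_k)\ge\A(2\xi_k)\ge\xi_k/(\log\xi_k)^{C(I_k)} .
\]
Thus $\A$ is infinite, and \eqref{eq:often} follows from \eqref{eq:xi}.

To prove \eqref{eq:always}, let $z_k\le t<z_{k+1}$ with $k\ge2$. Then
$b_1\le t/2$, so $(\A+\B)(t)\ge\A(t/2)$. If $t\ge8U_k$, apply \eqref{eq:count} to
the dyadic $x\in(t/8,t/4]$. As $x\ge t^{1/2}$, this gives
\[
 \A(t/2)\ge t^{\eta_k/8}\ge t^{\tau_k}.
\]
If $t<8U_k$, then $t\le z_k^{9k/\eta_k}$. The dyadic $x\in(z_k/8,z_k/4]$ belongs
to stage $k-1$, by \eqref{eq:z}. Hence
\[
 \A(t/2)\ge\A(z_k/2)\ge z_k^{\eta_{k-1}/8}
 \ge t^{\eta_{k-1}\eta_k/(72k)}\ge t^{\tau_k}.
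\]
In both cases $\tau_k\ge1/\psi(t)$ by \eqref{eq:z}, and \eqref{eq:always}
follows.
\end{proof}

\section{The upper bound, proof of Theorem \ref{thm:upper}}

We combine the larger sieve and the large sieve as Elsholtz \cite{Elsholtz} did
for Ostmann's problem. Here $\A$ and $-\B$ need not be disjoint modulo $p$.
However, $p$ divides at most one element of $\A+\B$, so
\begin{equation}\label{eq:one}
 \text{for each }b\in\B\text{ the class $-b\bmod p$ contains at most one element
 of }\A .
\end{equation}
The same holds with $\A$ and $\B$ interchanged.

Put $\alpha=\A(x)$ and $\beta=\B(x)$, so that $\alpha\beta>x/(\log x)^k$. By
symmetry we may assume that $\alpha\ge\beta$.

Let $b_1,\dots,b_\ell$ be the first $\ell=2k+6$ elements of $\B$. By
\eqref{eq:one}, the product $\prod_i(a+b_i)$ is $\sqrt x$-rough for all but
$\ell\pi(\sqrt x)$ elements $a\in\A$. The $b_i$ are distinct modulo all large
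primes, so the upper bound sieve \cite[Theorem 2.2]{HR} gives
$\alpha\ll x/(\log x)^{\ell}$. Consequently, for large $x$,
\begin{equation}\label{eq:beta}
 \beta\ge(\log x)^{k+5}.
\end{equation}

Let $P=\min(\beta,\frac12x^{1/4})$, and let $\mathcal P$ be the set of primes in
$(P,2P]$. Note that $\alpha\ge x^{1/2}/(\log x)^{k/2}\ge8P$. Suppose that
$\B\cap[1,x]$ occupies $\nu(p)$ classes modulo $p$, and put $\rho_p=\nu(p)/p$.
Lemma \ref{lem:gallagher} gives
$\sum_{p\in\mathcal P}(\log p)/\nu(p)\le2\log x$. Hence, by the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:V}
 V:=\sum_{p\in\mathcal P}\rho_p
 \ge\frac1{2P}\cdot\frac{|\mathcal P|^2\log P}{2\log x}\gg\frac P{(\log x)^2}.
\end{equation}
In particular $V\ge2$, by \eqref{eq:beta}.

Define $u_p(n)=\rho_p-1$ if $p\mid n+b$ for some $b\in\B\cap[1,x]$, and
$u_p(n)=\rho_p$ otherwise. Modulo $p$ this function has mean zero and mean square
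at most $\rho_p$. By \eqref{eq:one}, the first case occurs for at most $p\rho_p$
elements of $\A$. So for distinct $p,q\in\mathcal P$ we have
\[
 \sum_{a\in\A,\ a\le x}u_p(a)u_q(a)\ge\rho_p\rho_q(\alpha-p-q)
 \ge\tfrac12\alpha\rho_p\rho_q .
\]
The Fourier expansion of $u_pu_q$ involves only reduced fractions $t/(pq)$, and
the squared moduli of its coefficients sum to at most $\rho_p\rho_q$. With
$E(\theta)=\sum_{a\in\A,\,a\le x}e^{2\pi ia\theta}$, the Cauchy--Schwarz
inequality yields
\[
 \sum_{\substack{t\bmod pq\\(t,pq)=1}}\Big|E\Big(\frac t{pq}\Big)\Big|^2
 \ge\tfrac14\alpha^2\rho_p\rho_q .
\]
Sum this over $p<q$ in $\mathcal P$. All moduli are at most $4P^2\le\sqrt x$, so
the large sieve inequality \cite{Montgomery} bounds the total on the left by
$2x\alpha$. On the right,
$\sum_{p<q}\rho_p\rho_q\ge\frac12(V^2-V)\ge\frac14V^2$. With \eqref{eq:V} we
obtain
\[
 \alpha\ll\frac{x(\log x)^4}{P^2}.
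\]
If $P=\beta$, then \eqref{eq:beta} gives $\alpha\beta\ll x/(\log x)^{k+1}$, which
is false for large $x$. Therefore $P=\frac12x^{1/4}$, and
\[
 \beta\le\alpha\ll x^{1/2}(\log x)^4,\qquad
 \beta>\frac{x}{\alpha(\log x)^k}\gg\frac{x^{1/2}}{(\log x)^{k+4}} .
\]
This proves Theorem \ref{thm:upper}. \qed

\end{document}
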